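\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{exam}[lemma]{Example}

\newcommand{\Ni}{\mathds{N}}
\newcommand{\Zi}{\mathds{Z}}
\newcommand{\Ri}{\mathds{R}}
\newcommand{\Ci}{\mathds{C}}
\newcommand{\Ti}{\mathds{T}}
\newcommand{\one}{\mathds{1}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\ck}{\mathcal{K}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\RRe}{Re}
\DeclareMathOperator{\IIm}{Im}
\DeclareMathOperator{\spann}{span}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\begin{document}

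\begin{center}
{\Large\bf On cores for generators of Koopman groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A unitary $C_0$-group $U$ on $L_2(X)$ is a Koopman group if and only if its
generator obeys the Leibniz rule on some core of bounded functions.
No invariance of $L_\infty(X)$ is assumed, and the core need not be an algebra
or self-adjoint.
The criterion remains valid if $\|U_t\|\le e^{\omega|t|}$, but for each $M>1$ it
fails for a group with $\|U_t\|\le M$.
For arbitrary $C_0$-semigroups on $L_p(X)$ we give two further criteria which
involve only the generator.
\end{abstract}

\smallskip\noindent
AMS Subject Classification: 37A10, 47D03, 47B33.

\smallskip\noindent
Keywords: Koopman group, derivation, core, weighted Koopman group.

\section{Introduction}\label{S1}

Throughout, $(X,\cb)$ is a standard Borel space, $\mu$ is a $\sigma$-finite
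measure on it, and function spaces are complex.
A $C_0$-group $U$ on $L_2(X)$ is a {\bf Koopman group} if each $U_t$ has the form
$U_tf=f\circ T_t$ with $T_t\colon X\to X$ measurable.
One would like to read off this property from the generator $A$.
Given a linear subspace $\cd\subset D(A)$, not necessarily an algebra, we call $A$ a
{\bf derivation on $\cd$} if
\[
fg\in D(A)\quad\text{and}\quad A(fg)=f\,Ag+g\,Af
\qquad(f,g\in\cd).
\]

For probability spaces, ter Elst and Lema\'nczyk (\cite{EL} Theorem~1.1) proved
that a unitary $C_0$-group is Koopman precisely when it leaves $L_\infty(X)$
invariant and $A$ is a derivation on $D(A)\cap L_\infty(X)$.
They extended this to general $C_0$-groups and $\sigma$-finite measures,
assuming locally uniform $L_\infty$-bounds (\cite{EL} Theorem~2.8).
Under such bounds Edeko, Gerlach and K\"uhner (\cite{EGK} Theorem~1.1) treated
semigroups on $L_p(X)$ over finite measure spaces; see also \cite{BBC} for
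Markovian semigroups.
In all these results the hypothesis on $L_\infty(X)$ concerns the operators $U_t$,
which are usually unknown when only $A$ is given.

This hypothesis cannot simply be deleted, not even if $U$ is unitary and
$D(A)\cap L_\infty(X)$ is dense (Example~\ref{xdense}).
Our main result says what can take its place.
By a core we mean a linear subspace of $D(A)$ which is dense for the graph norm.

\begin{thm}\label{tmain}
Let $A$ generate a $C_0$-group $U$ on $L_2(X)$ which is unitary or, more generally,
satisfies $\|U_t\|\le e^{\omega|t|}$ for some $\omega\ge0$ and all $t\in\Ri$.
The following conditions are equivalent.
\begin{enumerate}
\item $U$ is a Koopman group.
\item $A$ is a derivation on some core $\cd\subset L_\infty(X)$.
\end{enumerate}
If $U$ is unitary, then the maps $T_t$ in {\rm(i)} are a.e.\ invertible and measure
preserving, and a third equivalent condition is the following.
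\begin{enumerate}\setcounter{enumi}{2}
\item $2\,(f\,Af,f)+(f^2,Af)=0$ for all $f$ in some core $\cd\subset L_\infty(X)$.
\end{enumerate}
\end{thm}

On a probability space, invariance of $L_\infty(X)$ makes $D(A)\cap L_\infty(X)$ a
core (\cite{EL} Remark~2.4 and Theorem~2.5).
So Theorem~\ref{tmain} contains \cite{EL} Theorem~1.1.
It also contains the closest earlier result about cores, which is due to Gallavotti
and Pulvirenti.

\begin{thm}[\cite{GP} Theorem 4]\label{tGP}
Let $\mu(X)=1$ and let $A$ be skew-adjoint.
Assume that $A$ has a core $\cd$ which is a subalgebra of $L_\infty(X)$, contains
$\one$ and is self-adjoint, i.e.\ closed under complex conjugation.
If $A$ is a derivation on $\cd$ and $A\overline f=\overline{Af}$ for all $f\in\cd$,
then $A$ generates a Koopman group.
\end{thm}

A version for trace states is in \cite{BR}, and related results for
$A=v\cdot\nabla$ are in \cite{GKPZ}.
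It is pointed out in \cite{EL} that Theorem~\ref{tGP} is confined to unitary groups
and finite measures.
The next theorem removes both restrictions, together with the assumptions
$\one\in\cd$ and $A\overline f=\overline{Af}$.

\begin{thm}\label{tsemi}
Let $p\in[1,\infty)$ and let $A$ generate a $C_0$-semigroup $U$ on $L_p(X)$.
The following conditions are equivalent.
\begin{enumerate}
\item For each $t\ge0$ there are $X_t\in\cb$ and a measurable $T_t\colon X\to X$
with $U_tf=\one_{X_t}\cdot(f\circ T_t)$ for all $f\in L_p(X)$.
\item $A$ is a derivation on a core which is a self-adjoint subalgebra of $L_\infty(X)$.
\end{enumerate}
If $p>1$, then they are also equivalent to the following.
\begin{enumerate}\setcounter{enumi}{2}
\item $A$ is a derivation on a core $\cd$ with $\cd\subset L_\infty(X)$ and
$A\cd\subset L_\infty(X)$.
\end{enumerate}
\end{thm}

One can take $X_t=X$ if $U_t$ is surjective or $U_t\one=\one$.
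Locally uniform $L_\infty$-bounds imply that $\{f\in D(A):f,Af\in L_\infty(X)\}$ is
a core (see the proof of Proposition~\ref{pnec}).
Hence (iii)$\Rightarrow$(i) contains \cite{EL} Theorem~2.8 and, for $p>1$, the
criterion of \cite{EGK}.
We do not know whether this implication holds for $p=1$.

These results suggest that Theorem~\ref{tmain} might be true for every
$C_0$-group, at least if $\cd$ is all of $D(A)\cap L_\infty(X)$.
This is false: the constant $1$ in front of $e^{\omega|t|}$ is optimal.

\begin{thm}\label{tcounter}
For every $M>1$ there are a standard Borel probability space $X$ and a $C_0$-group
$U$ on $L_2(X)$, with generator $A$ and $\sup_{t\in\Ri}\|U_t\|\le M$, such that
\begin{itemize}
\item[\rm(a)] $D(A)\cap L_\infty(X)$ is a core and a unital algebra, and $A$ is a
derivation on it;
\item[\rm(b)] this algebra has a subalgebra $\cp$ which is a core and satisfies
$A\cp\subset\bigcap_{q<\infty}L_q(X)$;
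\item[\rm(c)] $U$ is not a Koopman group.
\end{itemize}
\end{thm}

Thus in Theorem~\ref{tsemi} one can neither omit self-adjointness from (ii), nor
relax $A\cd\subset L_\infty$ to $A\cd\subset\bigcap_{q<\infty}L_q$ in (iii).

Our method also applies to weighted Koopman groups.
These are characterized in \cite{EL} Theorem~1.3 among the unitary groups which
preserve $L_\infty(X)$ and satisfy $\one\in D(A)$ and $A\one\in L_\infty(X)$.
We need none of these assumptions.

\begin{thm}\label{tweight}
Let $A$ generate a unitary $C_0$-group $U$ on $L_2(X)$.
The following conditions are equivalent.
\begin{enumerate}
\item Each $U_t$ has the form $U_tf=\psi_t\cdot(f\circ T_t)$, where $|\psi_t|=1$ and
$T_t$ is measurable, a.e.\ invertible and measure preserving.
\item $\RRe\,(Af,|f|^2f)=0$ for all $f$ in some core $\cd\subset L_\infty(X)$.
\end{enumerate}
\end{thm}

Section~\ref{S2} contains the proofs of Theorems~\ref{tmain} and~\ref{tsemi}.
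The main points are that the identity $A\overline f=\overline{Af}$ is forced by the
resolvent estimate, and that enough complex conjugates can be produced from a core
which is not self-adjoint.
Theorem~\ref{tweight} is proved in Section~\ref{S3}.
In Section~\ref{S4} we show that in the unitary case $\cd$ has to be a core and has
to consist of bounded functions.
The group of Theorem~\ref{tcounter} is constructed in Section~\ref{S5}.

\section{Derivations on cores}\label{S2}

We write $L_p=L_p(X)$ and $(f,g)=\int f\,\overline g\,d\mu$.
In this section $p\in[1,\infty)$ and $A$ generates a $C_0$-semigroup $U$ on $L_p$
with $\|U_t\|\le Me^{\omega t}$, where $\omega\ge0$.
Two elementary facts will be used without comment.
First, if $f_n\to f$ and $g_n\to g$ in $L_p$ and $\sup_n\|f_n\|_\infty<\infty$, then
$f_ng_n\to fg$ in $L_p$.
Secondly, each dense subspace of $L_p$ contains a sequence $(g_n)$ such that the
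sets $\{g_n\ne0\}$ cover $X$ up to a null set.

We begin with three lemmas. The first one is standard.

\begin{lemma}\label{lrep}
Let $V$ be a bounded operator on $L_p$ such that $V\one_B\cdot V\one_{B'}=0$ whenever
$B,B'$ are disjoint sets of finite measure.
Let $(B_n)$ be a partition of $X$ into sets of finite measure and set
$\psi=\sum_nV\one_{B_n}$.
Then there is a measurable $T\colon X\to X$ with $Vf=\psi\cdot(f\circ T)$ for all
$f\in L_p$.
\end{lemma}
\begin{proof}
Set $\Phi(B)=\bigcup_n\{V\one_{B\cap B_n}\ne0\}$.
By the hypothesis and the continuity of $V$, this is a $\sigma$-homomorphism from
$\cb$ into the measure algebra of $\{\psi\ne0\}$, and $V\one_B=\psi\,\one_{\Phi(B)}$
if $\mu(B)<\infty$.
Since $(X,\cb)$ is standard, such a homomorphism has the form $\Phi(B)=T^{-1}B$ with
$T\colon\{\psi\ne0\}\to X$ measurable (\cite{Kec} Theorem~15.9).
Extend $T$ by the identity.
The formula holds for simple functions.
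It extends to $L_p$ by means of a.e.\ convergent sequences, since $\Phi$ maps null
sets to null sets.
\end{proof}

\begin{remark}\label{runit}
Suppose that $U$ is a unitary group on $L_2$ and $U_tf=\psi_t\cdot(f\circ T_t)$,
where $|\psi_t|$ takes values in $\{0,1\}$.
Then $|\psi_t|=1$ a.e., because $U_t$ is surjective.
If $\mu(B)<\infty$, then $\mu(T_t^{-1}B)=\|U_t\one_B\|_2^2=\mu(B)$ and
$\one_B=|U_tU_{-t}\one_B|=\one_B\circ T_{-t}\circ T_t$ a.e.
Countably many such sets separate the points of $X$.
So $T_t$ is measure preserving, with a.e.\ inverse $T_{-t}$.
\end{remark}

\begin{lemma}\label{lchain}
Let $\ca$ be a subspace of $D(A)\cap L_\infty$, let $u\in L_\infty$ be real and let
$v\in L_p$.
Assume that $ug\in\ca$ and $A(ug)=u\,Ag+vg$ for all $g\in\ca$.
If $\varphi\in C^1(\Ri)$ and $g\in\ca$, then $\varphi(u)g\in D(A)$ and
\[
A(\varphi(u)g)=\varphi(u)\,Ag+\varphi'(u)\,v\,g .
\]
Moreover, $\varphi(u)g$ is a limit in graph norm of functions $q_n(u)g$, where the
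$q_n$ are polynomials with $q_n(0)=\varphi(0)$.
\end{lemma}
\begin{proof}
For polynomials use induction on the degree.
Then approximate $\varphi$ in the $C^1$-norm on $[-\|u\|_\infty,\|u\|_\infty]$ and
use that $A$ is closed.
\end{proof}

The next lemma rests on the mechanism behind the description of lattice semigroups
by Kato's equality \cite{NU}; see also \cite{AB}.
We identify $\Ci$ with $\Ri^2$, so that $N'(z)$ is a real-linear map.

\begin{lemma}\label{lcomm}
Let $N\colon\Ci\to\Ci$ be a $C^1$-map with $N(0)=0$ and $N'$ bounded.
Assume that $N(f)\in D(A)$ and $A(N(f))=N'(f)Af$ for all $f$ in a core.
Then $U_tN(f)=N(U_tf)$ for all $f\in L_p$ and $t\ge0$.
\end{lemma}
\begin{proof}
If $f_n\to f$ in graph norm and a.e., then $N(f_n)\to N(f)$ and
$N'(f_n)Af_n\to N'(f)Af$ in $L_p$.
So the assumption holds for all $f\in D(A)$.
Fix $f\in D(A)$ and set $y(s)=N(U_sf)\in D(A)$.
Since $N$ is Lipschitz, $y(s+h)=N(U_sf+hAU_sf)+o(h)$ in $L_p$.
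Dominated convergence now gives $y'(s)=N'(U_sf)AU_sf=Ay(s)$.
Hence $s\mapsto U_{t-s}y(s)$ is constant on $[0,t]$.
This proves the claim for $f\in D(A)$, and by continuity for all $f\in L_p$.
\end{proof}

The necessity of our conditions is proved as in \cite{EL} Proposition~2.6.

\begin{prop}\label{pnec}
Assume Condition~{\rm(i)} of Theorem~{\rm\ref{tsemi}}.
Then $\cd=\{f\in D(A):f,Af\in L_\infty\}$ is a core and a self-adjoint algebra, and
$A$ is a derivation on $\cd$.
\end{prop}
\begin{proof}
On $L_p\cap L_\infty$ the $U_t$ are multiplicative, commute with conjugation and
contract the $L_\infty$-norm.
So $\cd$ is self-adjoint and invariant under $U$.
It is dense, as it contains $s^{-1}\int_0^sU_tf\,dt$ for all $f\in L_p\cap L_\infty$
and $s>0$.
A dense invariant subspace of $D(A)$ is a core (\cite{EN} Proposition~II.1.7).
Finally, for $f,g\in\cd$ divide $U_t(fg)-fg=(U_tf-f)\,U_tg+f\,(U_tg-g)$ by $t$ and
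let $t\downarrow0$.
\end{proof}

All the converse implications will be reduced to the following proposition.
Its first step adapts the oscillatory test functions of Lax \cite{Lax}.

\begin{prop}\label{pkey}
Let $\ca\subset L_\infty$ be a core on which $A$ is a derivation.
Assume that $fg\in\ca$ and $\overline fg\in\ca$ for all $f,g\in\ca$.
Then Condition~{\rm(i)} of Theorem~{\rm\ref{tsemi}} holds.
\end{prop}
\begin{proof}
The space $\ca_0=\spann\{\overline fg:f,g\in\ca\}$ is a self-adjoint subalgebra of
$\ca$.
It is dense in $L_p$: if $k\in L_{p'}$ annihilates $\ca_0$, then $\overline fk=0$ for
all $f\in\ca$, so $k=0$.

\medskip\noindent{\bf Step 1.}
{\it $A\overline f=\overline{Af}$ for all $f\in\ca_0$.}
Let $u\in\ca_0$ be real.
We must show that $Au$ is real.
Let $g\in\ca$, $\RRe z>0$ and $\tau>0$.
By Lemma~\ref{lchain},
\[
(\tau z-A)(e^{i\tau u}g)=e^{i\tau u}\big(\tau(z-iAu)g-Ag\big).
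\]
For large $\tau$ one has $\|(\tau z-A)^{-1}\|\le M(\tau\RRe z-\omega)^{-1}$.
Letting $\tau\to\infty$ we obtain
\begin{equation}\label{elax}
(\RRe z)\,\|g\|_p\le M\,\|(z-iAu)\,g\|_p .
\end{equation}
Let $\mu(B)<\infty$, choose real $k_n\in\ca_0$ with $k_n\to\one_B$ a.e., and set
$\chi(s)=\max(0,\min(s,1))$.
In (\ref{elax}) we may replace $g$ by $q(k_n)g\in\ca$ for any polynomial $q$.
Since $g\,Au\in L_p$, we may then replace it by $\chi(k_n)g$ and, by dominated
convergence, by $\one_Bg$.
As $B$ and $g$ are arbitrary, $M\,|z-iAu|\ge\RRe z$ a.e.
So the essential range of $iAu$ does not meet the open right half-plane.
The same is true for $-u$, whence $Au$ is real.

\medskip\noindent{\bf Step 2.}
{\it $\ca_0$ is a core.}
Let $f\in\ca$ and $u=|f|^2$.
Then $u\in\ca_0$ and $u^kf\in\ca_0$ for all $k\ge1$.
Apply $A$ to $u^3=(uf)\,\overline{(uf)}$.
By Step~1,
\[
3u^2Au=2\RRe\big(u\overline f\,(u\,Af+f\,Au)\big)=2u^2\RRe(\overline f\,Af)+2u^2Au .
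\]
Hence $Au=2\RRe(\overline f\,Af)$ on $\{f\ne0\}$, and $|f\,Au|\le2u\,|Af|$ on $X$.
By Lemma~\ref{lchain} the function $f_n=(1-e^{-nu})f$ lies in the graph closure of
$\ca_0$, and
\[
Af_n=(1-e^{-nu})Af+n\,e^{-nu}f\,Au .
\]
The last term is dominated by $2nu\,e^{-nu}|Af|$, so it tends to $0$ in $L_p$.
Thus $f_n\to f$ and $(Af_n)$ converges.
Since $A$ is closed, $f_n\to f$ in graph norm.

\medskip\noindent{\bf Step 3.}
Set $\varphi(s)=s(s-1)/(1+s^2)$ and $N(z)=\varphi(\RRe z)+i\IIm z$.
If $u\in\ca_0$ is real, then $A(q(u))=q'(u)Au$ for all polynomials with $q(0)=0$.
So $\varphi(u)\in D(A)$ and $A(\varphi(u))=\varphi'(u)Au$ by $C^1$-approximation.
By Steps~1 and~2, Lemma~\ref{lcomm} applies to $N$ with the core $\ca_0$.
If $\mu(B)<\infty$, it gives $N(U_t\one_B)=U_tN(\one_B)=0$.
The zeros of $N$ are $0$ and $1$, so $U_t\one_B$ is an indicator function.
By additivity, disjoint sets give disjointly supported indicator functions.
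Now apply Lemma~\ref{lrep}.
\end{proof}

We next produce complex conjugates.
Let $\cm$ be the set of all $m\in L_\infty$ for which there is a (necessarily unique)
$\delta m\in L_\infty$ such that
\[
mg\in D(A)\quad\text{and}\quad A(mg)=m\,Ag+(\delta m)\,g\qquad(g\in D(A)).
\]
Then $\cm$ is a unital algebra and $\delta$ obeys the Leibniz rule.
The following proof borrows the exponential trick from Rosenblum's proof \cite{Ros}
of Fuglede's theorem.

\begin{prop}\label{pfug}
Let $p>1$ and let $\cd$ be as in Condition~{\rm(iii)} of Theorem~{\rm\ref{tsemi}}.
Then $\cd\subset\cm$, with $\delta=A$ on $\cd$, and $\cm$ is self-adjoint.
\end{prop}
\begin{proof}
The first assertion holds because $\cd$ is a core and $A$ is closed.
Let $m\in\cm$ and $z\in\Ci$.
Summing the exponential series gives $e^{zm}\in\cm$ and
$\delta e^{zm}=z(\delta m)e^{zm}$.
So the semigroup $e^{-zm}U_te^{zm}$ has generator $A+z\,\delta m$.
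Since $|e^{z\overline m}|=|e^{\overline zm}|$, the bounded perturbation theorem
(\cite{EN} Theorem~III.1.3) gives
\[
\|e^{-z\overline m}U_te^{z\overline m}\|=\|e^{-\overline zm}U_te^{\overline zm}\|
\le Me^{(\omega+M|z|\,\|\delta m\|_\infty)t}.
\]
The operator on the left is an entire function of $z$.
Cauchy's estimate on the circle $|z|=1/t$ yields
\[
\|U_t\,\overline m-\overline m\,U_t\|\le c\,t\qquad(0<t\le1),
\]
with $c=Me^{\omega+M\|\delta m\|_\infty}$.
Hence $t^{-1}(U_t(\overline mg)-\overline mg)$ stays bounded as $t\downarrow0$, for
each $g\in D(A)$.
In a reflexive space this implies $\overline mg\in D(A)$ (\cite{EN} Corollary~II.5.21).
Moreover $Kg=A(\overline mg)-\overline m\,Ag$ satisfies $\|Kg\|_p\le c\,\|g\|_p$, so
$K$ extends to a bounded operator on $L_p$.

If $f\in\cm$ and $g\in D(A)$, then $K(fg)=f\,Kg$, as the two terms containing
$\delta f$ cancel.
In particular $f\,Kg=g\,Kf$ for all $f,g\in\cd$.
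Choose $g_n\in\cd$ such that the sets $\{g_n\ne0\}$ cover $X$, and define
$\kappa=Kg_n/g_n$ on $\{g_n\ne0\}$.
Then $Kf=\kappa f$ for all $f\in\cd$, and by density for all $f\in L_p$.
So $\kappa\in L_\infty$ and $\overline m\in\cm$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{tsemi}}]
Proposition~\ref{pnec} shows that (i) implies (ii) and (iii), and
Proposition~\ref{pkey} shows that (ii) implies (i).

`(iii)$\Rightarrow$(i)'.
Set $\ca=\{f\in\cm\cap D(A):\delta f=Af\}$.
Then $A$ is a derivation on $\ca$, and $\ca$ is a core since it contains $\cd$.
If $m\in\cm$ and $g\in\ca$, then $A(mg)=m\,\delta g+(\delta m)g=\delta(mg)$.
So $\ca$ is an ideal in the self-adjoint algebra $\cm$, and Proposition~\ref{pkey}
applies.
\end{proof}

In Theorem~\ref{tmain} the conjugates come from the adjoint instead.

\begin{proof}[{\bf Proof of Theorem~\ref{tmain}}]
The implication (i)$\Rightarrow$(ii) is part of Proposition~\ref{pnec}.

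The growth bound gives $|\RRe(Af,f)|\le\omega\|f\|_2^2$.
So there is a bounded operator $K$ with $(Af,g)+(f,Ag)=(f,Kg)$ for all $f,g\in D(A)$.
Then $K-A\subset A^*$, and equality holds since both operators are generators.
Thus $D(A^*)=D(A)$, with equivalent graph norms.
On $\ca=D(A)\cap L_\infty$ define
\[
\Phi(f,g,h)=(f\,Ag+g\,Af,h)-(fg,A^*h).
\]
Condition (ii) implies that $\Phi=0$ on $\cd^3$.
If $U$ is unitary, then (iii) says that $\Phi(f,f,f)=0$ for all $f\in\cd$.
This is equivalent to $\Phi=0$ on $\cd^3$, because on substituting $z_1f+z_2g+z_3h$
the coefficient of $z_1z_2\overline{z_3}$ is $2\Phi(f,g,h)$.
It therefore suffices to deduce (i) from the vanishing of $\Phi$ on $\cd^3$.

If two arguments are fixed in $\ca$, then $\Phi$ is continuous in the third one for
the graph norm.
Extending one argument at a time, we find that $\Phi=0$ on $\ca^3$.
Since $\ca$ is a core for $A^*$, it follows that $fg\in D(A^{**})=D(A)$ and
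$A(fg)=f\,Ag+g\,Af$ for all $f,g\in\ca$.
The identity $\Phi=0$ can also be written as
\[
(Ag,\overline fh)=(g,\overline f\,A^*h-h\,\overline{Af})\qquad(f,g,h\in\ca).
\]
Since $\ca$ is a core for $A$, this gives $\overline fh\in D(A^*)=D(A)$.
So Proposition~\ref{pkey} applies to $A$ and to $-A$.
The operators $U_t$ are surjective, so one can take $X_t=X$.
The assertion about $T_t$ in the unitary case is Remark~\ref{runit}.
\end{proof}

\section{Weighted Koopman groups}\label{S3}

A unimodular weight destroys the product $fg$, but it respects the ternary product
$f\overline gh$.
Ternary derivations were used in \cite{AS} to describe generators of $C_0$-groups
of automorphisms of Hilbert $C^*$-modules.
Here the ternary Leibniz rule is obtained by polarization.

\begin{proof}[{\bf Proof of Theorem~\ref{tweight}}]
Set $\ca=D(A)\cap L_\infty$.

`(i)$\Rightarrow$(ii)'.
The group preserves the $L_\infty$-norm, so $\ca$ is a core as in
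Proposition~\ref{pnec}.
If $f\in\ca$, then the functions $U_tf$ are uniformly bounded and
\[
0=\|U_tf\|_4^4-\|f\|_4^4=4\RRe\,(U_tf-f,|f|^2f)+O(\|U_tf-f\|_2^2).
\]
Divide by $t$ and let $t\to0$.

`(ii)$\Rightarrow$(i)'.
On $\ca^4$ define
\[
\Psi(f,g,h,k)=\big((Af)\,\overline g\,h+f\,\overline{Ag}\,h+f\,\overline g\,Ah,\;k\big)
+(f\,\overline g\,h,Ak).
\]
This form is symmetric and linear in $f,h$, and symmetric and antilinear in $g,k$.
Moreover $\Psi(f,f,f,f)=4\RRe\,(Af,|f|^2f)$.
By polarization $\Psi=0$ on $\cd^4$, and by separate continuity in the graph norm
$\Psi=0$ on $\ca^4$.
Let $f\in\ca$, $u=|f|^2$ and $v=2\RRe(\overline f\,Af)$.
Since $A$ is skew-adjoint and $\ca$ is a core, the identity $\Psi(f,f,h,\cdot)=0$
shows that $uh\in\ca$ and $A(uh)=u\,Ah+vh$ for all $h\in\ca$.
Lemma~\ref{lchain}, with $g=f$, now verifies the hypothesis of Lemma~\ref{lcomm} for
\[
N(z)=\frac{|z|^2-1}{|z|^2+1}\,z ,
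\]
both for $A$ and for $-A$.
So each $U_t$ preserves the set of $f\in L_2$ with $N(f)=0$, that is, with
$|f|\in\{0,1\}$ a.e.

Let $B,B'$ be disjoint sets of finite measure, $a=U_t\one_B$ and $b=U_t\one_{B'}$.
Then $|a|$, $|b|$ and $|a\pm b|$ take values in $\{0,1\}$.
Since $|a+b|^2+|a-b|^2=2|a|^2+2|b|^2$, we get $ab=0$.
Lemma~\ref{lrep} and Remark~\ref{runit} give (i).
\end{proof}

\section{Suspensions}\label{S4}

Let $Y$ be a standard Borel probability space and $W$ a unitary operator on $L_2(Y)$.
Set $X=Y\times[0,1)$ and identify $L_2(X)$ with the space of locally square
integrable $F\colon\Ri\to L_2(Y)$ such that $F(s+1)=WF(s)$.
The {\bf suspension} of $W$ is the unitary $C_0$-group $U_tF=F(\cdot+t)$.
Its generator is $AF=F'$, with
\[
D(A)=\{F\in H^1(0,1;L_2(Y)):F(1)=WF(0)\},
\]
and $U_1=W\otimes I$.

The first example shows that density cannot replace the core property.
The operator $W$ in it is a concrete instance of von Neumann's observation that a
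unitary operator can move a dense operator range off itself.

\begin{exam}\label{xdense}
Let $Y=\Zi$, where the point $k$ has mass $c^24^{-|k|}$ and $c>0$ normalizes.
Then $Hf=c\sum_k2^{-|k|}f(k)z^k$ defines a unitary $H\colon L_2(Y)\to L_2(\Ti)$.
If $f$ is bounded, then $Hf$ is real analytic.
Let $E$ be the space of all $f$ with $Hf=0$ a.e.\ on $\{\RRe z<0\}$, let $P$ be the
orthogonal projection onto $E+\Ci\one$, and set $W=2P-I$.
Then $W\one=\one$.

Suppose that $f$ and $Wf$ are bounded.
Then so are $Pf$ and $f-Pf$.
A bounded element of $E$ is zero by analyticity, so $Pf$ is constant.
Also $H(f-Pf)$ vanishes on $\{\RRe z>0\}$, so $f=Pf$.
Thus $f$ is constant.

Let $U$ be the suspension of $W$.
If $F\in D(A)\cap L_\infty(X)$, then $F(0)$ and $F(1)$ are bounded, since balls of
$L_\infty(Y)$ are closed in $L_2(Y)$.
Hence
\[
D(A)\cap L_\infty(X)=\{F\in H^1(0,1;L_2(Y))\cap L_\infty(X):F(0)=F(1)\in\Ci\one\}.
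\]
This is a dense, unital and self-adjoint algebra, on which $A$ is a derivation
commuting with conjugation.
But $U_1$ does not preserve $L_\infty(X)$, so $U$ is not Koopman.
\end{exam}

The second example shows that $L_\infty$ cannot be replaced by
$\bigcap_{q<\infty}L_q$ in Theorem~\ref{tmain}.

\begin{exam}\label{xmoment}
An indeterminate Hamburger moment problem has infinitely many solutions $\nu$ for
which the polynomials are dense in $L_2(\nu)$, namely the N-extremal ones
(M.~Riesz; see \cite{Akh} Chapters~2 and~3).
Let $\nu_0\ne\nu_1$ be two such probability measures with the same moments, and let
$Y$ be the disjoint union of $(\Ri,\frac12\nu_0)$ and $(\Ri,\frac12\nu_1)$.
The map $(q,r)\mapsto(r,q)$ on pairs of polynomials extends to a unitary $W$ on
$L_2(Y)$.
Let $U$ be its suspension, and let $\cd$ be spanned by the functions
\[
s\mapsto e^{\pi ins}\,\big(q,(-1)^nq\big)\qquad(n\in\Zi,\ q\text{ a polynomial}).
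\]
Then $\cd$ is dense and invariant, hence a core.
It is a unital self-adjoint subalgebra of $\bigcap_{q<\infty}L_q(X)$, and $A$ is a
derivation on it.
However, $U_1$ maps $(x,0)\otimes\one$ to $(0,x)\otimes\one$, and these functions have
the different distributions $\frac12(\nu_0+\delta_0)$ and $\frac12(\nu_1+\delta_0)$.
By Remark~\ref{runit} the group is not Koopman.
\end{exam}

\section{A bounded group which is not Koopman}\label{S5}

We shall define a derivation on the polynomials in certain bounded functions
$u_1,u_2,\ldots$ on a union of tori.
If the masses of the tori decrease fast enough, then its closure is similar to a
diagonal skew-adjoint operator, and every bounded function in its domain is a power
series in the $u_j$.

Let $X$ be the disjoint union of the tori $\Ti^m$, $m\ge1$.
Let $\varepsilon_1=1$; the numbers $\varepsilon_m\in(0,\frac1m]$ with $m\ge2$ will be
chosen later.
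Set $s_m=\varepsilon_m^{m+2}$ and give $\Ti^m$ the Haar measure of total mass $s_m^2$.
The resulting measure $\mu$ is finite, and normalizing it changes none of the
assertions of Theorem~\ref{tcounter}.
Let $\Gamma_m=\{m\}\times\Zi^m$, $\Gamma_{\le n}=\bigcup_{m\le n}\Gamma_m$ and
$\Gamma=\bigcup_m\Gamma_m$.
We identify $L_2(X)$ with $\ell_2(\Gamma)$ through the orthonormal basis
$e_{(m,\gamma)}=s_m^{-1}z^\gamma\,\one_{\Ti^m}$.
Put
\[
P_1=\{1\}\times\Ni_0,\qquad
P_m=\{(m,\alpha):\alpha\in\Ni_0^m,\ \alpha_m\ge1,\ |\alpha|\ge2\}\quad(m\ge2),
\]
where $|\alpha|=\sum_j\alpha_j$, and put $G_m=\Gamma_m\setminus P_m$.
Enumerate $\bigcup_mG_m$ without repetition as $g_j=(m_j,\gamma^{(j)})$, $j\ge2$, in
such a way that $m_j<j$.
For $a=(m,\gamma)$ define
\[
\lambda_a=\begin{cases}
\varepsilon_m^{-3}(\gamma_1+\dots+\gamma_{m-1})+\varepsilon_m^{-1}\gamma_m&\text{if }a\in P_m,\\
-\varepsilon_m^{-m-3}&\text{if }a\in G_m\text{ and }\gamma_m=0,\\
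-\varepsilon_m^{-1}&\text{if }a\in G_m\text{ and }\gamma_m\ne0.
\end{cases}
\]
Set $\rho_a=\max(1,|\lambda_a|)$, $\Lambda=\diag(\lambda_a)$ and $R=\diag(\rho_a)$.
For $j\ge1$ define functions $u_j,v_j$ on $X$ by
\[
(u_j,v_j)|_{\Ti^m}=\begin{cases}
(z_j,\ \varepsilon_m^{-3})&\text{if }m>j,\\
(z_j,\ \varepsilon_m^{-1})&\text{if }m=j,\\
(\varepsilon_j^j\,z^{\gamma^{(j)}},\ \lambda_{g_j})&\text{if }j\ge2\text{ and }m=m_j,\\
(0,\ 0)&\text{otherwise.}
\end{cases}
\]
Note that $|u_j|\le1$.
For a finitely supported multi-index $\alpha$ write $u^\alpha=\prod_ju_j^{\alpha_j}$
and $v_\alpha=\sum_j\alpha_jv_j$.
Let $\cp$ be the algebra spanned by the $u^\alpha$.
Our generator will satisfy $Au^\alpha=iv_\alpha u^\alpha$.

We label the monomials by $\Gamma$.
If $b=(m,\alpha)\in P_m$, set $\alpha(b)=\alpha$ and $c_b=s_m^{-1}$.
If $b=g_j$, let $\alpha(b)$ be the $j$-th unit vector and set
$c_b=\varepsilon_j^{-j}s_{m_j}^{-1}$.
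Then $b\mapsto\alpha(b)$ is a bijection from $\Gamma$ onto the set of all
multi-indices.
Define the matrices
\[
J_{ab}=\int c_b\,u^{\alpha(b)}\,\overline{e_a}\,d\mu,\qquad
L_{ab}=\int c_b\,v_{\alpha(b)}u^{\alpha(b)}\,\overline{e_a}\,d\mu
\qquad(a,b\in\Gamma).
\]
On each block $\Gamma_m\times\Gamma_m$ they coincide with $I$ and $\Lambda$,
respectively.
Their entries on $\Gamma_{\le n}\times\Gamma_{\le n}$ depend only on
$\varepsilon_1,\ldots,\varepsilon_n$, because the factor $\varepsilon_j^j$ cancels
in column $g_j$ if $j>n$.
Let $J_n$ and $L_n$ agree with $J$ and $L$ on $\Gamma_{\le n}\times\Gamma_{\le n}$,
and with $I$ and $\Lambda$ elsewhere.

Define weights recursively by
\[
w_1=1,\qquad w(m,\gamma)=\max\Big(1,\sum_{j\le m}w_j|\gamma_j|\Big),\qquad
w_j=w(g_j)\quad(j\ge2).
\]
Call a matrix $B$ {\bf triangular} if $B_{ab}=0$ whenever $w(a)>w(b)$.
On each torus $u^{\alpha(b)}$ is a multiple of a character of weight at most $w(b)$.
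So $J$ and $L$ are triangular.
A triangular matrix on $\Gamma_{\le n}$ has finitely supported columns, so products
of such matrices are defined, associative and triangular.

Let $\tn B$ be the supremum of the $\ell_1$-norms of all rows and all columns of $B$.
This norm is complete and submultiplicative, and by Schur's test it dominates the
operator norm on $\ell_2$.
We write $|B|=(|B_{ab}|)$, and inequalities between matrices are meant entrywise.

\begin{lemma}\label{lind}
Let $\theta\in(0,1)$.
One can choose the $\varepsilon_n$, and triangular matrices $Q_n,S_n$ of finite norm
$\tn\cdot$ which agree with $I$ outside $\Gamma_{\le n}\times\Gamma_{\le n}$, such
that $Q_1=S_1=I$,
\begin{equation}\label{eint}
J_nQ_n=S_n,\qquad L_nQ_n=S_n\Lambda,
\end{equation}
and for all $n\ge2$ each of the four matrices
\begin{equation}\label{efour}
S_n-S_{n-1},\quad R(Q_n-Q_{n-1})R^{-1},\quad(J_n-J_{n-1})R^{-1},\quad(L_n-L_{n-1})R^{-1}
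\end{equation}
has norm $\tn\cdot$ at most $2^{-n}\theta\min_{m<n}s_m$.
\end{lemma}
\begin{proof}
The assertions at stage $n$ concern only $\Gamma_{\le n}$ and
$\varepsilon_1,\ldots,\varepsilon_n$, and they are trivial for $n=1$.
Let $n\ge2$ and assume that the earlier stages are complete.
Write $\varepsilon=\varepsilon_n$, $O=\Gamma_{\le n-1}$, $P=P_n$ and $G=G_n$.
Let $J',L',Q',S'$ be the matrices of stage $n-1$, restricted to $O\times O$.
By induction $\tn{RQ'R^{-1}}\le2$ and $\tn{S'-I}\le\theta$.
Hence $S'^{-1}$ is triangular and has finite norm, by the Neumann series.
The letter $C$ denotes constants which may depend on $n$ and on the earlier stages,
but not on $\varepsilon$.
It suffices to obtain (\ref{eint}), and the bound $C\varepsilon$ for the matrices
(\ref{efour}), for all small $\varepsilon$.

\medskip\noindent{\bf Step 1.} {\it The new entries.}
With respect to $O\cup P\cup G$ one has
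\[
J_n=\begin{pmatrix}J'&E&0\\0&I&0\\F&0&I\end{pmatrix},\qquad
L_n=\begin{pmatrix}L'&\widetilde E&0\\0&\Lambda&0\\\widetilde F&0&\Lambda\end{pmatrix},
\]
where the off-diagonal blocks are as follows.

Let $b\in O$.
If $\alpha(b)$ is supported in $\{1,\ldots,n-1\}$, then column $b$ of $F$ has the
single entry $c_bs_n\le C\varepsilon^{n+2}$, in row $(n,\alpha(b))$.
The corresponding entry of $\widetilde F$ is $\varepsilon^{-3}|\alpha(b)|$ times this.
Let $F_0$ consist of these entries of $F$.
If $b=g_n$, then column $b$ has the single entry $\varepsilon^2/s_{m_n}$, in the row
$a=(n,(0,\ldots,0,1))$, for which $\rho_a=\varepsilon^{-1}$.
The corresponding entry of $\widetilde F$ is $\varepsilon^{-1}$ times this.
Let $F_1$ consist of this entry of $F$.
The remaining columns, $b=g_j$ with $j>n$, vanish.
So $F=F_0+F_1$, and each row has at most one non-zero entry.
Since $n\ge2$ and $|\alpha(b)|\le\rho_b$, we obtain
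\begin{equation}\label{eF}
\tn{F_0}\le C\varepsilon^4,\qquad\tn{RF_1}\le C\varepsilon,\qquad
\tn{\widetilde FR^{-1}}\le C\varepsilon .
\end{equation}

Now let $b=(n,\alpha)\in P$, $k=\alpha_n\ge1$ and $m=m_n$.
Then $u^\alpha$ vanishes on $\Ti^l$ if $l<n$ and $l\ne m$.
On $\Ti^m$ it is either zero, or $\prod_{m<j\le n}\varepsilon_j^{j\alpha_j}$ times the
character with exponent $(\alpha_1,\ldots,\alpha_m)+\sum_{j>m}\alpha_j\gamma^{(j)}$.
So the columns of $E$ with prescribed $\alpha_{m+1},\ldots,\alpha_n$ form a matrix
with at most one non-zero entry in each row and each column, and these entries are
at most
\[
2^{-(\alpha_{m+1}+\dots+\alpha_{n-1})}\,\varepsilon^{n(k-1)-2}.
\]
Hence the columns with $\alpha_n=k$ together have norm at most
$C\varepsilon^{n(k-1)-2}$.
Let $\Theta$ be the diagonal matrix on $P$ with entries $\Theta_b=|\alpha|/\lambda_b$.
Then $\Theta_b\le\varepsilon$.
If $k=1$, then $\Theta_b\le2\varepsilon^3$, because $|\alpha|\ge2$.
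Summing over $k$, and using $|v_\alpha|\le C|\alpha|$ on $\Ti^m$, we find
\begin{equation}\label{eE}
\tn E\le C\varepsilon^{-2},\qquad\tn{E\Theta}\le C\varepsilon,\qquad
|\widetilde E_{ab}|\le C\,|\alpha|\,|E_{ab}| .
\end{equation}
By (\ref{eF}) and (\ref{eE}) the last two matrices in (\ref{efour}) have norm at most
$C\varepsilon$.

\medskip\noindent{\bf Step 2.} {\it The columns in $P$.}
If $a\in O$, $b=(n,\alpha)\in P$ and $w(a)\le w(b)$, then for small $\varepsilon$
\begin{equation}\label{egap}
\rho_a\le C\,w(a)\le C\,|\alpha|=C\,\Theta_b\lambda_b\le\tfrac12\lambda_b .
\end{equation}
For such pairs set
\[
Y_{ab}=\frac{(\Lambda S'^{-1}E-S'^{-1}\widetilde E)_{ab}}{\lambda_a-\lambda_b}.
\]
For all other pairs in $O\times P$ the numerator vanishes, and we set $Y_{ab}=0$.
Then $\Lambda Y-Y\Lambda=\Lambda S'^{-1}E-S'^{-1}\widetilde E$.
Therefore $W=Q'(Y-S'^{-1}E)$ satisfies
\begin{equation}\label{eW}
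J'W+E=S'Y,\qquad L'W+\widetilde E=S'Y\Lambda .
\end{equation}
By (\ref{eE}) and (\ref{egap}),
\[
|Y|\le C\,|S'^{-1}|\,|E|\,\Theta,\qquad|W|\le C\,|Q'|\,|S'^{-1}|\,|E|,\qquad
|RWR^{-1}|\le C\,|W|\,\Theta .
\]
Consequently
\begin{equation}\label{eY}
\tn{S'Y}\le C\varepsilon,\qquad\tn{RWR^{-1}}\le C\varepsilon ,
\end{equation}
and the matrix $V=(\,Q'\ \ W\,)$, indexed by $O\times(O\cup P)$, satisfies
\begin{equation}\label{eV}
\tn V\le C\varepsilon^{-2},\qquad\tn{VR^{-1}}\le\tn{RVR^{-1}}\le C .
\end{equation}

\medskip\noindent{\bf Step 3.} {\it The rows in $G$.}
Let $a\in G$ and $b\in O\cup P$.
Then $-\lambda_a=\rho_a\ge\varepsilon^{-1}$ and $\lambda_b\ge\rho_b-C$.
So $\lambda_b-\lambda_a\ge\frac12(\rho_a+\rho_b)$ for small $\varepsilon$.
Define the triangular matrices
\[
Z_{ab}=\frac{(\widetilde FV)_{ab}-\lambda_b(FV)_{ab}}{\lambda_b-\lambda_a},\qquad
H_{ab}=\frac{(\widetilde FV)_{ab}-\lambda_a(FV)_{ab}}{\lambda_b-\lambda_a}.
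\]
Then
\begin{equation}\label{eZ}
FV+Z=H,\qquad\widetilde FV+\Lambda Z=H\Lambda .
\end{equation}
Both $|H_{ab}|$ and $\rho_a|Z_{ab}|\rho_b^{-1}$ are at most
\[
2\,|(\widetilde FV)_{ab}|\,\rho_b^{-1}+2\,|(FV)_{ab}|\min(1,\rho_a\rho_b^{-1}).
\]
So $|H|$ and $|RZR^{-1}|$ are dominated by
$2\big(|\widetilde FVR^{-1}|+|F_0V|+|RF_1VR^{-1}|\big)$.
Now (\ref{eF}) and (\ref{eV}) give
\begin{equation}\label{eH}
\tn H\le C\varepsilon,\qquad\tn{RZR^{-1}}\le C\varepsilon ,
\end{equation}
and $Z=H-FV$ has finite norm.
Split $Z$ and $H$ according to the columns in $O$ and $P$, and set
\[
Q_n=\begin{pmatrix}Q'&W&0\\0&I&0\\Z_O&Z_P&I\end{pmatrix},\qquad
S_n=\begin{pmatrix}S'&S'Y&0\\0&I&0\\H_O&H_P&I\end{pmatrix}.
\]
Then (\ref{eint}) follows from (\ref{eW}) and (\ref{eZ}).
The first two matrices in (\ref{efour}) have norm at most $C\varepsilon$ by
(\ref{eY}) and (\ref{eH}).
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{tcounter}}]
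Apply Lemma~\ref{lind} with $\frac{1+\theta}{1-\theta}\le M$.
Let $\ck\subset\ell_2(\Gamma)$ be the domain of the self-adjoint operator $\Lambda$,
with the norm $\|Rx\|$.
By the bounds on (\ref{efour}), $S_n\to S$ in $\mathcal L(\ell_2)$ and $Q_n\to Q$ in
$\mathcal L(\ck)$, where $S$ and $Q$ lie within distance $\theta$ of the identity and
are therefore invertible.
Moreover $J_n\to J$ and $L_n\to L$ in $\mathcal L(\ck,\ell_2)$.
From (\ref{eint}) we get $JQ=S$ and $LQ=S\Lambda$ on $\ck$.
Define
\[
U_t=S\,e^{it\Lambda}S^{-1}.
\]
Then $\|U_t\|\le M$, and the generator is given by
\[
D(A)=S\ck=J\ck,\qquad AJx=iLx\quad(x\in\ck).
\]
The finitely supported vectors are dense in $\ck$, and $J$ maps them onto $\cp$.
So $\cp$ is a core and $Au^\alpha=iv_\alpha u^\alpha$.
Since $v_\alpha$ is additive in $\alpha$, the operator $A$ is a derivation on $\cp$.
For fixed $\alpha$ and large $m$ one has $|v_\alpha|\le|\alpha|\,\varepsilon_m^{-3}$
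on $\Ti^m$, while $\mu(\Ti^m)=\varepsilon_m^{2m+4}$.
Hence $A\cp\subset L_q$ for all $q<\infty$.
This gives (b).

Next let $f=Jx\in D(A)$.
For a finitely supported integer sequence $\gamma$ set $\xi_\gamma=c_bx_b$ if
$\gamma=\alpha(b)$, and $\xi_\gamma=0$ if $\gamma$ has a negative entry.
Let $\widehat f_m$ denote the Fourier coefficients of $f|_{\Ti^m}$ for the normalized
Haar measure.
We claim that
\begin{equation}\label{elim}
\lim_{m\to\infty}\widehat f_m(\gamma)=\xi_\gamma .
\end{equation}
Indeed, let $m\ge2$ be such that $\gamma$ is supported in $\{1,\ldots,m-1\}$, and let
$a=(m,\gamma)$.
Then $a\in G_m$, $\rho_as_m=\varepsilon_m^{-1}$ and
$\widehat f_m(\gamma)=s_m^{-1}(Jx)_a$.
The description of $F$ in Step~1 above gives $(J_mx)_a=x_a+s_m\xi_\gamma$.
Also $\|(J-J_m)x\|\le2^{-m}s_m\|Rx\|$ by Lemma~\ref{lind}.
So $|\widehat f_m(\gamma)-\xi_\gamma|\le(\varepsilon_m+2^{-m})\|Rx\|$, which proves
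(\ref{elim}).

Suppose in addition that $f$ is bounded.
For $N\in\Ni$ set $\sigma_N(\gamma)=\prod_{j\le N}\max(0,1-|\gamma_j|/N)$ if $\gamma$
is supported in $\{1,\ldots,N\}$, and $\sigma_N(\gamma)=0$ otherwise.
For $m\ge N$ the Fej\'er mean $\sum_\gamma\sigma_N(\gamma)\widehat f_m(\gamma)z^\gamma$
is bounded by $\|f\|_\infty$.
By (\ref{elim}) the analytic polynomial
$q_N(z)=\sum_\alpha\sigma_N(\alpha)\xi_\alpha z^\alpha$ is bounded by $\|f\|_\infty$
on $\Ti^N$, and hence on the closed polydisc.
Therefore
\[
f_N=q_N(u_1,\ldots,u_N)=J\big((\sigma_N(\alpha(b))\,x_b)_{b\in\Gamma}\big)\in\cp
\]
satisfies $\|f_N\|_\infty\le\|f\|_\infty$.
By dominated convergence in $\ck$ one has $f_N\to f$ in graph norm.
If also $g\in D(A)\cap L_\infty$, with approximants $g_N$, then $f_Ng_N\to fg$ and
\[
A(f_Ng_N)=f_N\,Ag_N+g_N\,Af_N\to f\,Ag+g\,Af
\]
in $L_2$.
Since $A$ is closed, this proves (a).

Finally, on every torus $\overline{u_1}$ has Fourier coefficient $1$ at
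$\gamma=(-1,0,0,\ldots)$.
So $\overline{u_1}\notin D(A)$ by (\ref{elim}), although $u_1\in D(A)$.
Thus $U$ does not commute with complex conjugation, and (c) follows.
\end{proof}

\end{document}
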